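\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{A short proof of the Gowers--Wolf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Gowers and Wolf, proved in the integers by Altman, asserts that an average $\E_x\prod_{i=1}^t f_i(\psi_i(x))$ over linear forms is controlled by the $U^{s+1}$-norm whenever $\psi_1^{s+1},\ldots,\psi_t^{s+1}$ are linearly independent. We give a short proof of Altman's theorem, with polynomial bounds. Besides Cauchy--Schwarz and Parseval, it uses only the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality.
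\end{abstract}

\section{Introduction}\label{s:intro}

Gowers and Wolf \cite[Conjecture 2.5]{GW10} predicted exactly which Gowers norm is needed to control an average over a system of linear forms. Their prediction was confirmed over $\F_p^n$, with $p$ fixed, in \cite{GW11high, HHL16}, and its first nontrivial case in cyclic groups was settled in \cite{GW11cyc}. In the integers, Green and Tao \cite{GT10} treated the systems which obey the so-called flag condition. Altman \cite{A22} removed this restriction, and later gave a second proof \cite{A22b}. These three arguments rest on the inverse theorem for the Gowers norms \cite{GTZ12} and on equidistribution in nilmanifolds.

The work closest to ours is that of Manners \cite{M21}, who proved the conjecture over $\F_p^n$, including the case $n=1$, with polynomial bounds and by Cauchy--Schwarz alone. That proof is elementary but long: the sequence of Cauchy--Schwarz steps is built through several layers of formalism, ending with arithmetic circuits which encode multilinear algebra. Shorter Cauchy--Schwarz arguments are known for special systems \cite{M18, CGS21}.

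Our purpose is to give a proof in a few pages, with no nilsequences, no regularity lemma and no such formalism. The statement is \cite[Theorem 1.1]{A22}, together with a polynomial bound.

\begin{thm}\label{t:main}
Let $s\geq 1$, and let $\Psi=(\psi_1,\ldots,\psi_t)$ be a system of linear forms $\Z^D\to\Z$ whose powers $\psi_1^{s+1},\ldots,\psi_t^{s+1}$ are linearly independent. For every $\eps>0$ there is $\delta=\delta(\eps,\Psi,s)>0$ with the following property. If $N\geq 1$ and $f_1,\ldots,f_t:\Z\to\C$ are $1$-bounded functions supported on $[-N,N]$, at least one of which satisfies $\|f_i\|_{U^{s+1}[-N,N]}\leq\delta$, then
\[
\Big|\E_{x\in[-N,N]^D}\prod_{i=1}^t f_i(\psi_i(x))\Big|\leq\eps .
\]
For $\eps\leq 1/2$ one may take $\delta=\eps^{C}$, where $C$ depends only on $\Psi$ and $s$.
\end{thm}

In Section \ref{s:cyclic} we work modulo a large prime and lower the degree of the controlling norm one step at a time. Let $V\leq\F_p^t$ be the image of $\Psi$. If the average is large and is controlled by the $U^{k+1}$-norm, then a certain function $f_1\otimes g_2\otimes\cdots\otimes g_t$ has a large box norm along $k$ copies of $V$ (Lemma \ref{l:box}). The main new ingredient, Proposition \ref{p:product}, says that in the box norm of a tensor product one may replace two directions $V,W$ by the diagonal and the coordinatewise product $VW$. In this way the $k$ copies of $V$ are multiplied together. By the hypothesis on $\Psi$ their product is all of $\F_p^t$, and the resulting box norm is at most $\|f_1\|_{U^k}$. Section \ref{s:integers} passes to the integers. The standard tools are collected in Appendix \ref{s:app}.

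Several ideas are borrowed. Replacing a function by a dual function is the device behind the degree lowering of Peluse and Prendiville \cite{P19, PP19}; Manners \cite{M21} uses it under the name \emph{stashing}. The change of variables in Lemma \ref{l:box} is adapted from the treatment of products of dual functions in \cite[Section 6]{GT08}. The powers of $V$ play a central role in \cite{GT10, A22, A22b}. The need to move a scalar from one differencing parameter to another is isolated in the model inequality of \cite[Section 1.2]{M21}, which is the nearest relative of Proposition \ref{p:product} that we know. Lemmas \ref{l:diff} and \ref{l:pieces} are versions of arguments of Gowers \cite[Sections 6 and 7]{G01}.

\subsection{Notation, conventions}\label{ss:notation}

A function is \emph{$1$-bounded} if its modulus is at most $1$ everywhere. We write $[-N,N]$ for $\{-N,\ldots,N\}$, $\cC$ for complex conjugation, and $\Delta_hF(x):=F(x+h)\overline{F(x)}$. Given subgroups $H_1,\ldots,H_k$ of a finite abelian group $Z$ and a function $F:Z\to\C$, put
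\[
[F]_{H_1,\ldots,H_k}:=\E_{x\in Z}\,\E_{h_1\in H_1,\ldots,h_k\in H_k}\,\Delta_{h_1}\cdots\Delta_{h_k}F(x).
\]
This is the $2^k$th power of the box norm along $H_1,\ldots,H_k$. It is symmetric in the $H_j$, and it is nonnegative because $[F]_H=\E_x|\E_{h\in H}F(x+h)|^2$. The Gowers norm is given by $\|F\|_{U^k}^{2^k}=[F]_{Z,\ldots,Z}$. For a function $f$ on $[-N,N]$, the quantity $\|f\|_{U^k[-N,N]}^{2^k}$ is the mean of $\Delta_{h_1}\cdots\Delta_{h_k}f(x)$ over all integer cubes $(x+\omega\cdot h)_{\omega\in\{0,1\}^k}$ with every vertex in $[-N,N]$.

For functions on $\F_p^n$ we set $\langle F,F'\rangle:=\E_xF(x)\overline{F'(x)}$ and $\widehat F(\xi):=\E_xF(x)e_p(-\xi\cdot x)$, where $e_p(y):=e^{2\pi iy/p}$. We also write
\[
P_F(h,\xi):=\big|\widehat{\Delta_hF}(\xi)\big|^2 .
\]
If $F$ is $1$-bounded, Parseval's identity gives
\begin{equation}\label{e:parseval}
\sum_\xi P_F(h,\xi)\leq 1\qquad\text{for every }h.
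\end{equation}

Throughout, $0<\eps\leq 1/2$, and $L$ is the largest absolute value of a coefficient of $\Psi$. Both $X\gtrsim Y$ and $Y\lesssim X$ mean that $X\geq\eps^CY$ for some $C$ depending only on $\Psi$ and $s$. A statement with hypothesis $X\geq\eps$ and conclusion $Y\gtrsim1$ remains true under the hypothesis $X\gtrsim 1$, as one sees by replacing $\eps$ with a power of itself.

\section{The result in the cyclic case}\label{s:cyclic}

For a prime $p$ and functions $f_1,\ldots,f_t:\F_p\to\C$, let
\[
\Lambda(f_1,\ldots,f_t):=\E_{x\in\F_p^D}\prod_{i=1}^tf_i(\psi_i(x)).
\]
This section gives a new proof of the following statement, which was first obtained by Manners \cite[Theorem 1.1.5]{M21}.

\begin{thm}\label{t:cyclic}
Let $\Psi$ and $s$ be as in Theorem \ref{t:main}, and let $p$ be a prime which is sufficiently large in terms of $\Psi$ and $s$. If $f_1,\ldots,f_t:\F_p\to\C$ are $1$-bounded and $|\Lambda(f_1,\ldots,f_t)|\geq\eps$, then $\|f_i\|_{U^{s+1}}\gtrsim1$ for every $i$.
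\end{thm}

The proof is by downward induction on the degree of the norm. The inductive step has three parts:
\begin{enumerate}
\item we replace $f_2,\ldots,f_t$ by dual functions;
\item we bound the new average by a box norm on $\F_p^t$;
\item we multiply the directions of this box norm together.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:cyclic}]
Vectors in $\F_p^t$ will be multiplied coordinatewise. Let $V:=\Psi(\F_p^D)$, and let $I$ be the line spanned by $\one:=(1,\ldots,1)$. For a subspace $W\leq\F_p^t$, let $VW$ be the span of all $vw$ with $v\in V$ and $w\in W$. Put $V^1:=V$ and $V^{j+1}:=VV^j$.

By hypothesis, the vectors $(\psi_i(x)^{s+1})_{i=1}^t$ with $x\in\Z^D$ span $\Q^t$. Some $t$ of them therefore have nonzero determinant, and we take $p$ larger than its absolute value. Then $V^{s+1}=\F_p^t$. It follows that modulo $p$ the forms $\psi_i$ are nonzero and no two are proportional. In particular, no coordinate vanishes identically on any $V^j$, and $V\F_p^t=\F_p^t$. Thus
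\begin{equation}\label{e:full}
V^k=\F_p^t\qquad\text{for all }k\geq s+1.
\end{equation}

Say that $U^k$ \emph{controls} $\Lambda$ if the statement of the theorem holds with $U^k$ in place of $U^{s+1}$. By Lemma \ref{l:gvn} this is so for all $k\geq t$. It therefore suffices to assume that $s+1\leq k<t$ and that $U^{k+1}$ controls $\Lambda$, and to deduce that $U^k$ does. Let $f_1,\ldots,f_t$ be $1$-bounded with $|\Lambda(f_1,\ldots,f_t)|\geq\eps$. Since we may relabel the forms, we need only show that $\|f_1\|_{U^k}\gtrsim1$.

\medskip
\noindent\emph{Step 1: dual functions.}
For $1$-bounded $g:\F_p\to\C$, the dual function
\[
\cD g(y):=\E_{h\in\F_p^{k+1}}\prod_{\omega\in\{0,1\}^{k+1}\setminus\{0\}}\cC^{|\omega|+1}g(y+\omega\cdot h)
\]
is $1$-bounded and satisfies $\langle\cD g,g\rangle=\|g\|_{U^{k+1}}^{2^{k+1}}$. Let $g_2(y)$ be the mean of $\prod_{i\neq2}\overline{f_i(\psi_i(x))}$ over those $x$ with $\psi_2(x)=y$. Then $g_2$ is $1$-bounded and
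\[
\Lambda(f_1,f,f_3,\ldots,f_t)=\langle f,g_2\rangle\qquad\text{for every }f.
\]
We use this identity three times. With $f=f_2$, it gives $\langle g_2,g_2\rangle\geq\eps^2$ by Cauchy--Schwarz. With $f=g_2$, it then gives $\|g_2\|_{U^{k+1}}\gtrsim1$, because $U^{k+1}$ controls $\Lambda$. With $f=\cD g_2$, it finally gives $\Lambda(f_1,\cD g_2,f_3,\ldots,f_t)\gtrsim1$. Repeating the argument in positions $3,\ldots,t$, each time with the latest tuple of functions, we find $1$-bounded $g_2,\ldots,g_t$ such that
\begin{equation}\label{e:duals}
|\Lambda(g_1,\cD g_2,\ldots,\cD g_t)|\gtrsim1,\qquad\text{where }g_1:=f_1.
\end{equation}

\medskip
\noindent\emph{Step 2: a box norm.}
By a \emph{product function} we mean a function $g_1\otimes\cdots\otimes g_t:y\mapsto\prod_ig_i(y_i)$ on $\F_p^t$ in which every $g_i$ is $1$-bounded.

\begin{lemma}\label{l:box}
Every product function $F=g_1\otimes\cdots\otimes g_t$ satisfies
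\[
|\Lambda(g_1,\cD g_2,\ldots,\cD g_t)|^{2^k}\leq[F]_{V,\ldots,V},
\]
where $V$ appears $k$ times.
\end{lemma}

\begin{proof}
Expanding the dual functions, we have
\[
\Lambda(g_1,\cD g_2,\ldots,\cD g_t)=\E_{h_2,\ldots,h_t\in\F_p^{k+1}}\E_{x\in\F_p^D}\;g_1(\psi_1(x))\prod_{\omega\neq0}\prod_{i=2}^t\cC^{|\omega|+1}g_i(\psi_i(x)+\omega\cdot h_i).
\]
Translate each $h_i$ by $(\psi_i(u_1),\ldots,\psi_i(u_k),0)$ and average over $u_1,\ldots,u_k\in\F_p^D$. If $\sigma\in\{0,1\}^k$ consists of the first $k$ entries of $\omega$, the argument of $g_i$ becomes $\psi_i(x+\sigma\cdot u)+\omega\cdot h_i$. So for fixed $h_2,\ldots,h_t$ the inner average has the form
\[
\E_{x,u_1,\ldots,u_k\in\F_p^D}\prod_{\sigma\in\{0,1\}^k}b_\sigma(x+\sigma\cdot u)
\]
with $1$-bounded functions $b_\sigma$. The function $b_0$ is made up of $g_1$ and the factors with $\omega=(0,\ldots,0,1)$. That is,
\[
b_0(x)=F(y+\Psi(x)),\qquad y:=(0,h_{2,k+1},\ldots,h_{t,k+1}).
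\]
By the Gowers--Cauchy--Schwarz inequality \eqref{e:gcs} and H\"older's inequality, the left-hand side of the lemma is at most
\[
\E_y\|b_0\|_{U^k}^{2^k}=\E_{y\in\{0\}\times\F_p^{t-1}}\,\E_{v,v_1,\ldots,v_k\in V}\,\Delta_{v_1}\cdots\Delta_{v_k}F(y+v).
\]
This equals $[F]_{V,\ldots,V}$, since $\psi_1\neq0$ and so $y+v$ is uniformly distributed in $\F_p^t$.
\end{proof}

\medskip
\noindent\emph{Step 3: multiplying directions.}
To motivate the next proposition, take $p$ odd and $g_i(y)=e_p(\alpha_iy^2)$. The only frequency of $\Delta_vF$ is $2\alpha v$. Hence $[F]_{V,W}=1$ exactly when $\alpha V\subset W^\perp$, and $[F]_{I,VW}=1$ exactly when $\alpha\in(VW)^\perp$. These two conditions are the same. For general $g_i$, Lemma \ref{l:pieces} will stand in for the linear dependence of the frequency on $v$.

\begin{prop}\label{p:product}
Let $W\leq\F_p^t$ be a subspace on which no coordinate vanishes identically, and let $F=g_1\otimes\cdots\otimes g_t$ be any product function. If $[F]_{V,W}\geq\eps$, then $[F]_{I,VW}\gtrsim1$.
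\end{prop}

\begin{proof}
By Fourier inversion,
\begin{equation}\label{e:fourier}
[F]_{V,W}=\E_{v\in V}\sum_{\xi\in W^\perp}P_F(v,\xi),\qquad\text{where }P_F(v,\xi)=\prod_{i=1}^tP_{g_i}(v_i,\xi_i),
\end{equation}
and likewise for any other pair of subspaces. The inner sum is at most $1$ by \eqref{e:parseval}. Put $\eta:=\eps/(4t)$. For each $i$, Lemma \ref{l:pieces} partitions $\{z\in\F_p^2:P_{g_i}(z)\geq\eta\}$ into an exceptional set of size at most $\eta p$ and $\lesssim1$ \emph{pieces}. For every piece $B$ and every integer $a$ with $|a|\leq L$,
\begin{equation}\label{e:thin}
\{b-ab':b,b'\in B\}\text{ has $\lesssim1$ points with any given first coordinate.}
\end{equation}

We first restrict \eqref{e:fourier} to one piece in each coordinate. Fix $i$. By the assumption on $W$, a vector $\xi\in W^\perp$ is determined by its coordinates other than $\xi_i$. So by \eqref{e:parseval}, the terms with $P_{g_i}(v_i,\xi_i)<\eta$ contribute at most $\eta$ to \eqref{e:fourier}. The terms with $(v_i,\xi_i)$ in the exceptional set also contribute at most $\eta$, because $v_i$ is uniformly distributed in $\F_p$. Discarding both kinds of term for every $i$ leaves at least $\eps/2$, so some term survives for a proportion at least $\eps/2$ of all $v\in V$. By the pigeonhole principle there are pieces $B_1,\ldots,B_t$, a set $X\subset V$ with $|X|\gtrsim|V|$, and a map $\xi:X\to W^\perp$ such that
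\[
(v_i,\xi_i(v))\in B_i\qquad\text{for all }v\in X\text{ and all }i.
\]
Let $A_i:=\{v_i:v\in X\}$, so that $|A_i|\gtrsim p$, and choose a function $\phi_i:A_i\to\F_p$ whose graph lies in $B_i$.

Next we compare the frequencies along $I$ with those along generators of $V$. Let $a^{(1)},\ldots,a^{(D)}\in\Z^t$ be the images under $\Psi$ of the standard basis vectors. Their entries have size at most $L$, and modulo $p$ they span $V$. Choose $y\in\F_p^t$ and $v^{(1)},\ldots,v^{(D)}\in V$ independently and uniformly at random, and let
\[
T:=\{h\in\F_p:\ y_i+h\in A_i\text{ for all }i,\ \ v^{(j)}+ha^{(j)}\in X\text{ for all }j\}.
\]
Each $h$ belongs to $T$ with probability $(|X|/|V|)^D\prod_i(|A_i|/p)\gtrsim1$, so we may fix a choice for which $|T|\gtrsim p$. For $h\in T$ define vectors in $\F_p^t$ by
\[
\zeta(h):=\big(\phi_i(y_i+h)\big)_{i=1}^t,\qquad\rho^{(j)}(h):=\xi(v^{(j)}+ha^{(j)})-a^{(j)}\zeta(h).
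\]
The points
\[
b=\big(v^{(j)}_i+ha^{(j)}_i,\ \xi_i(v^{(j)}+ha^{(j)})\big)\qquad\text{and}\qquad b'=\big(y_i+h,\ \zeta_i(h)\big)
\]
lie in $B_i$, and
\[
b-a_i^{(j)}b'=\big(v^{(j)}_i-a^{(j)}_iy_i,\ \rho^{(j)}_i(h)\big).
\]
Here the first coordinate does not depend on $h$. By \eqref{e:thin}, each of the $tD$ functions $\rho_i^{(j)}$ takes $\lesssim1$ values on $T$. We may therefore shrink $T$, keeping $|T|\gtrsim p$, so that all of them are constant.

Since $\xi$ takes values in $W^\perp$, we now have $a^{(j)}(\zeta(h)-\zeta(h'))\in W^\perp$ for all $h,h'\in T$ and all $j$. Equivalently, $\zeta(h)-\zeta(h')$ is orthogonal to every $a^{(j)}w$ with $w\in W$. These vectors span $VW$, so
\[
\zeta(h)-\zeta(h')\in(VW)^\perp\qquad\text{for all }h,h'\in T.
\]
The points $z(h):=(y+h\one,\zeta(h))$ with $h\in T$ are distinct and satisfy $P_F(z(h))\geq\eta^t$. By \eqref{e:fourier} for the pair $I,VW$, and then by Lemma \ref{l:diff},
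\begin{align*}
[F]_{I,VW}&=\E_{h,h'\in\F_p}\sum_{\theta\in(VW)^\perp}P_F\big((h-h')\one,\theta\big)\\
&\geq\frac{|T|^2}{p^2}\,\E_{h,h'\in T}P_F\big(z(h)-z(h')\big)\geq\frac{|T|^2}{p^2}\,\eta^{2t}\gtrsim1.\qedhere
\end{align*}
\end{proof}

The proposition continues to hold in the presence of further directions $H_3,\ldots,H_k\leq\F_p^t$:
\begin{equation}\label{e:iterate}
[F]_{V,W,H_3,\ldots,H_k}\gtrsim1\quad\Longrightarrow\quad[F]_{I,VW,H_3,\ldots,H_k}\gtrsim1.
\end{equation}
Indeed, the two sides are the means of $[F']_{V,W}$ and $[F']_{I,VW}$ over the product functions $F'=\Delta_{h_3}\cdots\Delta_{h_k}F$ with $h_j\in H_j$, and all these quantities lie in $[0,1]$. If the first mean is $\gtrsim1$, then $[F']_{V,W}\gtrsim1$ for a proportion $\gtrsim1$ of the tuples $(h_3,\ldots,h_k)$, and we apply the proposition to each of these.

Now let $F=g_1\otimes\cdots\otimes g_t$, with the $g_i$ from \eqref{e:duals}. Lemma \ref{l:box} gives $[F]_{V,\ldots,V}\gtrsim1$. Applying \eqref{e:iterate} with $W=V,V^2,\ldots,V^{k-1}$ in turn, and reordering the directions as needed, we obtain $[F]_{I,\ldots,I,V^k}\gtrsim1$. But $V^k=\F_p^t$ by \eqref{e:full}, so
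\[
[F]_{I,\ldots,I,V^k}=\E_{h_1,\ldots,h_{k-1}\in\F_p}\prod_{i=1}^t\big|\E_{y\in\F_p}\Delta_{h_1}\cdots\Delta_{h_{k-1}}g_i(y)\big|^2\leq\|g_1\|_{U^k}^{2^k},
\]
where we have bounded the factors with $i\geq2$ by $1$. As $g_1=f_1$, this closes the induction and proves Theorem \ref{t:cyclic}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:integers}

It remains to remove the cutoff to $Q:=[-N,N]^D$. We do this in the usual way, by smoothing and Fourier expansion (compare \cite[Appendix C]{GT10L}). We may assume that $\eps\leq1/2$. Suppose that the average in Theorem \ref{t:main} has modulus greater than $\eps$; we must show that $\|f_i\|_{U^{s+1}[-N,N]}\gtrsim1$ for every $i$.

Fix an integer $C_0\geq4DL$ such that Theorem \ref{t:cyclic} applies to all primes greater than $C_0$, and use Bertrand's postulate to choose a prime $p$ with $C_0N<p\leq2C_0N$. Identify $\F_p$ with the integers in $(-p/2,p/2)$, regard the $f_i$ as functions on $\F_p$, and define $\Phi(x):=\prod_if_i(\psi_i(x))$ for $x\in\F_p^D$. On $Q$ this agrees with the original product, since $|\psi_i(x)|\leq DLN<p/2$ there.

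Let $R:=[-M,M]^D$, where $M:=\lfloor\eps N/(2D)\rfloor$. Since $2M+1\geq\eps N/(2D)$, we have $|Q|\geq|R|\gtrsim p^D$. Translating $Q$ by an element of $R$ changes the mean of $\Phi$ by at most $2DM/(2N+1)\leq\eps/2$. Thus by Fourier inversion, Cauchy--Schwarz and Parseval,
\begin{align*}
\frac\eps2\leq\big|\E_{x\in Q,\,r\in R}\Phi(x+r)\big|
&\leq\sum_{\theta\in\F_p^D}|\widehat\Phi(\theta)|\,\big|\E_{x\in Q}e_p(\theta\cdot x)\big|\,\big|\E_{r\in R}e_p(\theta\cdot r)\big|\\
&\leq\frac{p^D}{\sqrt{|Q||R|}}\max_\theta|\widehat\Phi(\theta)|.
\end{align*}
So $|\widehat\Phi(\theta)|\gtrsim1$ for some $\theta$. As $\Phi$ is invariant under translation by $\ker\Psi\leq\F_p^D$, this $\theta$ is orthogonal to $\ker\Psi$. Hence $\theta\cdot x=\sum_i\lambda_i\psi_i(x)$ for some $\lambda_1,\ldots,\lambda_t\in\F_p$, and
\[
\widehat\Phi(\theta)=\Lambda(\tilde f_1,\ldots,\tilde f_t),\qquad\text{where }\tilde f_i(y):=f_i(y)e_p(-\lambda_iy).
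\]
Because $s+1\geq2$, a linear phase does not affect the $U^{s+1}$-norm. Theorem \ref{t:cyclic} therefore gives $\|f_i\|_{U^{s+1}(\F_p)}\gtrsim1$ for every $i$.

Finally, $p>4N$, so a relation $n_1+n_2=n_3+n_4$ between elements of $[-N,N]$ holds in $\F_p$ only if it holds in $\Z$. Cubes are characterised by such relations on their two-dimensional faces, so the cubes with vertices in $[-N,N]$ are the same in both groups. The $2^{s+1}$th powers of $\|f_i\|_{U^{s+1}[-N,N]}$ and $\|f_i\|_{U^{s+1}(\F_p)}$ are thus the same sum, divided in the first case by the number of these cubes and in the second by the number of all cubes in $\F_p$. We conclude that
\[
\|f_i\|_{U^{s+1}[-N,N]}\geq\|f_i\|_{U^{s+1}(\F_p)}\geq\eps^{C'}\qquad\text{for every }i,
\]
where $C'$ depends only on $\Psi$ and $s$. Theorem \ref{t:main} follows with $\delta=\eps^{C'+1}$. \qed

\appendix
\section{Results from additive combinatorics}\label{s:app}

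We first state the textbook results which are used without proof, and then prove the three lemmas quoted in Section \ref{s:cyclic}.

The Gowers--Cauchy--Schwarz inequality \cite[Section 11.1]{TV06} implies that $1$-bounded functions $b_\sigma$ on a finite abelian group $Z$ satisfy
\begin{equation}\label{e:gcs}
\Big|\E_{x,u_1,\ldots,u_k\in Z}\prod_{\sigma\in\{0,1\}^k}b_\sigma(x+\sigma\cdot u)\Big|\leq\|b_0\|_{U^k}.
\end{equation}
It also implies that $\|f\|_{U^k}\leq\|f\|_{U^{k+1}}$ for all $f:Z\to\C$ and $k\geq1$.

\begin{thm}[Balog--Szemer\'edi--Gowers; see {\cite[Sections 2.5 and 6.4]{TV06}}]\label{t:bsg}
There is an absolute constant $C$ for which the following holds. Let $K\geq2$, and let $\Gamma$ be a finite nonempty subset of an abelian group in which $z_1-z_2=z_3-z_4$ has at least $|\Gamma|^3/K$ solutions. Then some $B\subset\Gamma$ has $|B|\geq K^{-C}|\Gamma|$ and $|B+B|\leq K^C|B|$.
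\end{thm}

\begin{thm}[Pl\"unnecke--Ruzsa; see {\cite[Section 6.5]{TV06}}, or \cite{Pet12} for a short proof]\label{t:pr}
Let $B$ be a finite nonempty subset of an abelian group with $|B+B|\leq K|B|$. Then $|mB-nB|\leq K^{m+n}|B|$ for all integers $m,n\geq0$, where $mB$ denotes the $m$-fold sumset.
\end{thm}

The induction in Section \ref{s:cyclic} starts from a crude form of the generalised von Neumann inequality of \cite{G01, GT10L}.

\begin{lemma}\label{l:gvn}
Suppose that modulo $p$ the forms $\psi_1,\ldots,\psi_t$ are nonzero and no two are proportional. Then $|\Lambda(f_1,\ldots,f_t)|\leq\min_i\|f_i\|_{U^k}$ for all $1$-bounded $f_1,\ldots,f_t:\F_p\to\C$ and all $k\geq t$.
\end{lemma}

\begin{proof}
By symmetry and monotonicity it suffices to prove the bound $\|f_1\|_{U^t}$. For $t=1$ this is an equality. For $t\geq2$, choose $w\in\F_p^D$ with $\psi_t(w)=0$ and $\psi_1(w)=1$. Replace $x$ by $x+hw$, average over $h\in\F_p$, and apply Cauchy--Schwarz in $x$ to remove $f_t$. By induction on $t$ and H\"older's inequality,
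\[
|\Lambda(f_1,\ldots,f_t)|^2\leq\E_h\E_x\prod_{i<t}(\Delta_{h\psi_i(w)}f_i)(\psi_i(x))\leq\E_h\|\Delta_hf_1\|_{U^{t-1}}\leq\|f_1\|_{U^t}^2.\qedhere
\]
\end{proof}

The last two lemmas describe the large Fourier coefficients of derivatives. They follow Gowers \cite[Sections 6 and 7]{G01}.

\begin{lemma}\label{l:diff}
Let $F:\F_p^n\to\C$ be $1$-bounded, and suppose that $P_F\geq\eta>0$ on a nonempty set $\Gamma\subset\F_p^n\times\F_p^n$. Then $\E_{z,z'\in\Gamma}P_F(z-z')\geq\eta^2$.
\end{lemma}

\begin{proof}
For $z=(h,\xi)$ put $F_z(x):=F(x+h)e_p(-\xi\cdot x)$. Then $F_0=F$ and $|\langle F_z,F_{z'}\rangle|^2=P_F(z-z')$. For $z\in\Gamma$, choose $c_z$ of modulus $1$ with $\langle c_zF_z,F\rangle\geq\eta^{1/2}$. Two applications of Cauchy--Schwarz give
\[
\eta\leq\big\|\E_{z\in\Gamma}c_zF_z\big\|_2^2\leq\E_{z,z'\in\Gamma}|\langle F_z,F_{z'}\rangle|\leq\big(\E_{z,z'\in\Gamma}P_F(z-z')\big)^{1/2}.\qedhere
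\]
\end{proof}

\begin{lemma}\label{l:pieces}
Let $g:\F_p\to\C$ be $1$-bounded and let $0<\eta\leq1/2$. Then $S:=\{z\in\F_p^2:P_g(z)\geq\eta\}$ can be partitioned into a set of size at most $\eta p$ and at most $\eta^{-O(1)}$ further sets $B$, each with the following property. For every integer $a$ with $|a|\leq L$, the set $Y_a:=\{b-ab':b,b'\in B\}$ has at most $\eta^{-O(L)}$ points on each vertical line $\{h\}\times\F_p$. The implied constants are absolute.
\end{lemma}

\begin{proof}
By \eqref{e:parseval}, each vertical line contains at most $1/\eta$ points of $S$, so $|S|\leq p/\eta$. It is therefore enough to show that every $\Gamma\subset S$ with $|\Gamma|>\eta p$ contains a set $B$ of size at least $\eta^{O(1)}p$ with the stated property, for we may then remove such sets from $S$ one at a time.

Let $r(z)$ be the number of ways of writing $z$ as a difference of two elements of $\Gamma$. We have $\sum_zP_g(z)^2\leq p$ by \eqref{e:parseval}, so Lemma \ref{l:diff} and Cauchy--Schwarz give
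\[
\eta^4|\Gamma|^4\leq\Big(\sum_zr(z)P_g(z)\Big)^2\leq p\sum_zr(z)^2.
\]
Hence $\sum_zr(z)^2\geq\eta^5|\Gamma|^3$, and Theorem \ref{t:bsg} supplies $B\subset\Gamma$ with $|B|\geq\eta^{O(1)}p$ and $|B+B|\leq\eta^{-O(1)}|B|$.

Suppose that $Y_a$ has $m$ points on one vertical line. The set $B$ meets at least $\eta|B|$ vertical lines, so $|Y_a+B|\geq m\eta|B|$. On the other hand, $Y_a+B$ is contained in a sum of $|a|+2$ sets each equal to $B$ or $-B$, so $|Y_a+B|\leq\eta^{-O(L)}|B|$ by Theorem \ref{t:pr}. Thus $m\leq\eta^{-O(L)}$.
\end{proof}

\end{document}
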